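\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\HP}{\mathbb{H}P^2}
\newcommand{\OP}{\mathbb{O}P^2}
\newcommand{\FP}{\mathbb{F}P^2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pr}{\mathrm{pr}}

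\title{Gyrations of Projective Planes in Every Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a gyration of a closed simply-connected manifold is homotopy equivalent to the trivial gyration if and only if its twisting extends to a family of self-equivalences of the punctured manifold. For the complex, quaternionic and octonionic projective planes we classify the gyrations of every index up to homotopy, and also up to homeomorphism outside five values of the index. In the range studied by Chenery and Theriault we classify them up to diffeomorphism. This settles the two cases left open there: the octonionic plane has exactly two gyrations of index $4$ and exactly two of index $12$. The second number corrects their count.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a closed, smooth, simply-connected manifold of dimension $n\geq3$. Remove an open disc to obtain $\Mb$, and let $f\colon S^{n-1}\to\Mb$ be the inclusion of the boundary. For an \emph{index} $k\geq2$ and a \emph{twisting} $\tau\in\pi_{k-1}(\SO(n))$, the associated \emph{gyration} is the manifold
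\[
\G^k_\tau(M)=(\Mb\times S^{k-1})\cup_t(S^{n-1}\times D^k),\qquad t(a,x)=(\tau(x)a,x).
\]
It is the result of surgery on a sphere $\{\ast\}\times S^{k-1}$ in $M\times S^{k-1}$, with framing $\tau$. The construction goes back to Gonz\'alez Acu\~na and plays a part in the study of circle and torus actions \cite{Du,GR}; see \cite{CT} for its history. Chenery and Theriault \cite{CT} posed two questions about the dependence on $\tau$.

\begin{question}[GSI]
When is $M$ \emph{$\G^k$-stable}, meaning that all its gyrations of index $k$ are homotopy equivalent?
\end{question}

\begin{question}[GSII]
How many homotopy types occur among the gyrations of $M$ of index $k$?
\end{question}

They studied the planes $\FP=\CP,\HP,\OP$, of dimension $2m$ with $m=2,4,8$, in the range $2\leq k\leq 2m-2$. They answered GSI there, and gave exact answers to GSII except for $\OP$ with $k=4$ and $k=12$. In those cases their answers depend on two undetermined odd integers in Toda's relations. Since then, Huang and Theriault \cite{HT} have shown that for general $M$ and $k\leq n-2$ the homotopy type of $\G^k_\tau(M)$ depends only on $J(\tau)$, and Chenery \cite{Ch1,Ch2} has studied stability for products, with $k<n$.

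Our first result completes the classification in \cite{CT} and makes it smooth. Let $\rho\colon K\to\SO(2m)$ be the isotropy representation of the symmetric space $\FP$, where $K$ is $\mathrm{U}(2)$, $\mathrm{Sp}(2)\times\mathrm{Sp}(1)$ or $\Spin(9)$ respectively.

\begin{letthm}\label{thm:A}
Let $2\leq k\leq 2m-1$ and $\tau,\omega\in\pi_{k-1}(\SO(2m))$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\G^k_\tau(\FP)$ and $\G^k_\omega(\FP)$ are homotopy equivalent;
\item[(ii)] $\G^k_\tau(\FP)$ and $\G^k_\omega(\FP)$ are diffeomorphic;
\item[(iii)] $\tau-\omega$ lies in $\rho_*\pi_{k-1}(K)$.
\end{enumerate}
There are exactly two types, distinguished by $\tau$ modulo $2$, for $\HP$ with $k=2$ and for $\OP$ with $k=2,4,12$. In all other cases there is one.
\end{letthm}

To go beyond this range, call a twisting \emph{extendable} if the family of rotations $\tau(x)$ of $\partial\Mb$ extends to a based family of self-equivalences of $\Mb$. The extendable twistings form a subgroup $E_k(M)$ of $\pi_{k-1}(\SO(n))$. This subgroup answers GSI for every simply-connected manifold and every index.

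\begin{letthm}\label{thm:B}
Let $M$ be a closed simply-connected $n$-manifold and let $k\geq2$. Then $\G^k_\tau(M)\simeq\G^k_0(M)$ if and only if $\tau\in E_k(M)$. In particular, $M$ is $\G^k$-stable if and only if a set of generators of $\pi_{k-1}(\SO(n))$ is extendable.
\end{letthm}

For projective planes the same subgroup answers GSII.

\begin{letthm}\label{thm:C}
Let $k\geq2$ be arbitrary and let $\tau,\omega\in\pi_{k-1}(\SO(2m))$.
\begin{enumerate}
\item[(i)] $\G^k_\tau(\FP)\simeq\G^k_\omega(\FP)$ if and only if $\tau\equiv\pm\omega$ modulo $E_k(\FP)$.
\item[(ii)] If $m+k-1\notin\{6,14,30,62,126\}$, then homotopy equivalent gyrations of $\FP$ of index $k$ are homeomorphic.
\end{enumerate}
\end{letthm}

The table lists the numbers of types that we compute. Its entry for $\CP$ with $k=4$ shows that the range in Theorem~\ref{thm:A} cannot be enlarged for that plane.

\begin{center}
\vspace{5pt}
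\begin{tabular}{|l|l|l|l|l|l|}
\hline
$M$ & $k$ & in \cite{CT} & homotopy & smooth & cf.\\ \hline
$\CP$ & $2,3$ & $1$ ($k=2$) & $1$ & $1$ & Theorem \ref{thm:A}\\
 & $4$ & -- & $4$ & $85$ & \ref{cor:cp2}, \ref{prop:ks}\\
 & $5,6,8,9,10$ & -- & $1$ & -- & \ref{cor:cp2}\\
 & $7,11$ & -- & $2$ & -- & \ref{cor:cp2}\\ \hline
$\HP$ & $2$ & $2$ & $2$ & $2$ & Theorem \ref{thm:A}\\
 & $3\leq k\leq 7$ & $1$ ($k\leq6$) & $1$ & $1$ & Theorem \ref{thm:A}\\ \hline
$\OP$ & $2$ & $2$ & $2$ & $2$ & Theorem \ref{thm:A}\\
 & $4$ & $2$, $3$ or $5$ & $2$ & $2$ & Theorem \ref{thm:A}\\
 & $12$ & $4$, $6$ or $10$ & $2$ & $2$ & Theorem \ref{thm:A}\\
 & other $k\leq15$ & $1$ ($k\leq14$) & $1$ & $1$ & Theorem \ref{thm:A}\\ \hline
\end{tabular}
\vspace{5pt}
\end{center}

\begin{rem*}
For $\OP$ with $k=12$ our answer is none of the three alternatives in \cite[Proposition 8.16]{CT}. We discuss the discrepancy in Remark~\ref{rem:discrepancy}. Their conclusion that $\OP$ is not $\G^{12}$-stable is correct.
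\end{rem*}

Some things are left open. For large $k$, evaluating $E_k(\FP)$ is a problem about unstable homotopy groups of spheres, as Theorem~\ref{thm:cp2} makes explicit, and we carry this out only in low indices. We do not know whether the exceptions in Theorem~\ref{thm:C}(ii) are necessary. For $k\geq2m$ we give the smooth classification only for $\CP$ with $k=4$.

Several ideas are borrowed. Changing the framing of a surgery by a group action is classical for $k=2$. Plotnick \cite{Pl} related the twisted spin of a $3$-manifold to the rotation about a $2$-sphere, which is a forerunner of Theorem~\ref{thm:B}. A condition of the form $f\circ\tau\simeq f$ appears in \cite{Ch2}; read as a homotopy of families, it is the case of extendability in which the family is trivial up to homotopy. The proof of Theorem~\ref{thm:B} counts maps to finite test objects, in the manner of Lov\'asz \cite{Lo}, using homotopy cardinality \cite{BD}; see \cite{RS} for another use of such counts to compare manifolds. Proposition~\ref{prop:criterion} is a version of \cite[Proposition 5.4]{CT}, and the parity obstruction in Lemma~\ref{lem:lower} is also found in \cite{CT}. We prove both here.

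Part I treats general manifolds and proves Theorem~\ref{thm:B}. Part II treats the planes. Theorem~\ref{thm:C}(i) is proved in Section~\ref{sec:homotopy}, Theorem~\ref{thm:A} in Sections~\ref{sec:criterion} and~\ref{sec:stable}, and Theorem~\ref{thm:C}(ii) in Section~\ref{sec:homeo}. Section~\ref{sec:unstable} contains computations for $k\geq2m$.

\section*{\textbf{Part I: Extendable Twistings and Gyration Stability}}

We fix $M$ and $k$, and abbreviate $\G^k_\tau(M)$ to $\G_\tau$. A twisting is represented by a smooth map $\tau\colon D^{k-1}\to\SO(n)$ equal to $1$ near the boundary $S^{k-2}$. We regard $D^{k-1}$ as the upper hemisphere of $S^{k-1}$ and extend $\tau$ by $1$. Pointwise multiplication represents addition of twistings. Homotopic twistings give isotopic gluing maps, and hence diffeomorphic gyrations. Corners are smoothed without comment.

\section{Changing the Twisting}

\begin{defn}\label{def:ext}
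A twisting $\tau$ is \emph{extendable} if there is a continuous family of maps $u_y\colon\Mb\to\Mb$, for $y\in D^{k-1}$, such that $u_y=1$ for $y\in S^{k-2}$ and $u_y\circ f=f\circ\tau(y)$ for all $y$.
\end{defn}

The restriction map $f^*\colon\Map(\Mb,\Mb)\to\Map(S^{n-1},\Mb)$ is a fibration. So $\tau$ is extendable exactly when the class of $y\mapsto f\circ\tau(y)$ lies in the image of
\begin{equation}\label{eq:restriction}
f^*\colon\pi_{k-1}(\Map(\Mb,\Mb),1)\longrightarrow\pi_{k-1}(\Map(S^{n-1},\Mb),f).
\end{equation}
Extendability therefore depends only on the class of $\tau$, and the extendable classes form a subgroup $E_k(M)$.

\begin{lem}\label{lem:moves}
Let $\tau\in\pi_{k-1}(\SO(n))$.
\begin{enumerate}
\item[(i)] $\G_{-\tau}$ is diffeomorphic to $\G_\tau$.
\item[(ii)] If $\alpha\in E_k(M)$, then $\G_{\alpha+\tau}\simeq\G_\tau$.
\item[(iii)] Suppose that a compact Lie group $K$ acts smoothly on $M$, preserving the deleted disc and acting on it through $\rho\colon K\to\SO(n)$. If $\alpha\in\rho_*\pi_{k-1}(K)$, then $\alpha$ is extendable and $\G_{\alpha+\tau}$ is diffeomorphic to $\G_\tau$.
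\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply a reflection of $D^k$ fixing the base point to both pieces of the gyration.

For (ii), take a family $u$ extending $\alpha$, and put $u_x=1$ on the lower hemisphere. The self-map $(z,x)\mapsto(u_x(z),x)$ of $\Mb\times S^{k-1}$ is a homotopy equivalence, because it covers the identity of $S^{k-1}$ and is the identity on one fibre. It sends $(\tau(x)a,x)$ to $(\alpha(x)\tau(x)a,x)$. Together with the identity of $S^{n-1}\times D^k$ it defines a map $\G_\tau\to\G_{\alpha+\tau}$, which is a homotopy equivalence by the gluing lemma.

For (iii), write $\alpha=\rho\circ g$ with $g$ smooth, and let $u_x$ be the action of $g(x)$ on $\Mb$. The map just constructed is then a diffeomorphism.
\end{proof}

\section{Gyrations as Twisted Doubles}

Put $N=\Mb\times D^{k-1}$ and
\[
P=\partial N=(\Mb\times S^{k-2})\cup(S^{n-1}\times D^{k-1}).
\]
Let $h_\tau$ be the diffeomorphism of $P$ that is the identity on the first piece and is $(a,y)\mapsto(\tau(y)a,y)$ on the second. Let $p\colon P\to\Mb$ be the projection, and set $p_\tau=p\circ h_\tau$. Fix $y_0\in S^{k-2}$. The inclusion $s\colon\Mb=\Mb\times\{y_0\}\to P$ satisfies $p\circ s=p_\tau\circ s=1$.

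\begin{lem}\label{lem:double}
There is a diffeomorphism $\G_\tau\cong N\cup_{h_\tau}N$. Consequently $\G_\tau$ is the homotopy pushout of $\Mb\xleftarrow{\,p_\tau\,}P\xrightarrow{\,p\,}\Mb$.
\end{lem}

\begin{proof}
Let $D_\pm$ be the hemispheres of $S^{k-1}$. The first copy of $N$ is $\Mb\times D_+$. The rest of $\G_\tau$ is $(\Mb\times D_-)\cup(S^{n-1}\times D^k)$. Now $\tau=1$ on $D_-$, and $D^k$ is a collar on $D_-$. So this second piece is $\Mb\times D_-$ with a collar attached along $S^{n-1}\times D_-$. It is thus a copy of $N$, with boundary $(\Mb\times S^{k-2})\cup(S^{n-1}\times D_+)$, and it is attached to the first copy by $h_\tau$. The last statement follows because the projection $N\to\Mb$ is a homotopy equivalence.
\end{proof}

\begin{lem}\label{lem:ptau}
The maps $p_\tau$ and $p_\omega$ are homotopic if and only if $\tau-\omega\in E_k(M)$.
\end{lem}

\begin{proof}
Since $h_\tau\circ h_\omega^{-1}=h_{\tau\omega^{-1}}$, we may assume that $\omega$ is trivial. A family $u$ as in Definition~\ref{def:ext} is the same thing as an extension of $p_\tau$ over $N$. The map $p$ extends over $N$, so if $p_\tau\simeq p$ then $p_\tau$ extends too. Conversely, an extension of $p_\tau$ is the identity on the deformation retract $\Mb\times\{y_0\}$ of $N$. It is therefore homotopic to the projection, and restricting the homotopy to $P$ gives $p_\tau\simeq p$.
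\end{proof}

\section{A Counting Argument}

A homotopy equivalence $\G_\tau\simeq\G_0$ need not respect the copies of $\Mb$ in any way. We avoid this difficulty by using only a numerical consequence of its existence.

A space is \emph{$\pi$-finite} if it has finitely many components, each having finitely many non-zero homotopy groups, all finite. The \emph{homotopy cardinality} of such a space is
\[
|Z|=\sum_{[z]\in\pi_0(Z)}\ \prod_{i\geq1}\#\pi_i(Z,z)^{(-1)^i},
\]
which is positive unless $Z$ is empty. For a map $T\to Z$ of $\pi$-finite spaces, the long exact homotopy sequence gives
\begin{equation}\label{eq:fubini}
|T|=\sum_{[z]\in\pi_0(Z)}|Z_z|\cdot|F_z|,
\end{equation}
where $Z_z$ is the component of $z$ and $F_z$ is the homotopy fibre over $z$. If $X$ is a finite complex and $Y$ is $\pi$-finite, then $\Map(X,Y)$ is $\pi$-finite, by induction on the cells of $X$.

\begin{prop}\label{prop:count}
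For every $\pi$-finite space $Y$ we have $|\Map(\G_\tau,Y)|\leq|\Map(\G_0,Y)|$. If equality holds, then $g\circ p_\tau\simeq g\circ p$ for every map $g\colon\Mb\to Y$.
\end{prop}

\begin{proof}
Let $Z=\Map(\Mb,Y)$. The fibration $s^*\colon\Map(P,Y)\to Z$ has two sections, $p^*$ and $p_\tau^*$. Write $L_g$ for its fibre over $g$. By Lemma~\ref{lem:double}, $\Map(\G_\tau,Y)$ is the homotopy pullback of the two sections. Homotopy pullbacks commute with taking homotopy fibres. Hence the homotopy fibre of $\Map(\G_\tau,Y)\to Z$ over $g$ is the space of paths in $L_g$ from $g\circ p$ to $g\circ p_\tau$. This space is either empty or homotopy equivalent to the loop space $\Omega(L_g,g\circ p)$. By \eqref{eq:fubini},
\[
|\Map(\G_\tau,Y)|=\sum_{[g]}|Z_g|\cdot|\Omega(L_g,g\circ p)|,
\]
where the sum is over those $[g]\in\pi_0(Z)$ for which $g\circ p$ and $g\circ p_\tau$ lie in the same component of $L_g$. The terms are positive and do not depend on $\tau$. For the trivial twisting every $[g]$ occurs. Both assertions follow.
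\end{proof}

We combine this with Sullivan's Hasse principle for maps.

\begin{thm}[{Sullivan \cite[Theorem 3.2]{Su}}]\label{thm:sullivan}
Let $X$ be a finite complex and $B$ a simply-connected finite complex. Two maps $a,b\colon X\to B$ are homotopic if $g\circ a\simeq g\circ b$ for every map $g$ from $B$ to a $\pi$-finite space.\qed
\end{thm}

Sullivan states this as the injectivity of $[X,B]\to[X,\widehat B]$, where $\widehat B$ is the profinite completion. By construction $[X,\widehat B]$ is the inverse limit of the sets $[X,Y]$ over maps from $B$ to spaces $Y$ with finite homotopy groups. As $X$ is finite, these may be replaced by Postnikov sections.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $\tau\in E_k(M)$, then $\G_\tau\simeq\G_0$ by Lemma~\ref{lem:moves}(ii). Conversely, if $\G_\tau\simeq\G_0$, then equality holds in Proposition~\ref{prop:count} for every $Y$. Since $\Mb$ is simply-connected, Theorem~\ref{thm:sullivan} gives $p_\tau\simeq p$, and Lemma~\ref{lem:ptau} gives $\tau\in E_k(M)$. The last assertion holds because $E_k(M)$ is a subgroup.
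\end{proof}

\section*{\textbf{Part II: Gyrations of Projective Planes}}

From now on $M=\FP$, $n=2m$ and $E_k=E_k(\FP)$. The deleted disc is a geodesic ball, so Lemma~\ref{lem:moves}(iii) applies to the isotropy representation $\rho$. The manifold $\Mb$ is the disc bundle of the Hopf bundle $\gamma$ over $S^m$. We identify $\Mb$ with $S^m$ up to homotopy by the bundle projection. Then $f\colon S^{2m-1}\to S^m$ is the Hopf map, and $p\colon P\to S^m$ is the sphere bundle of $\gamma\oplus\R^{k-1}$. Its fibre is $S^q$, where
\[
q=m+k-2.
\]

Notation for homotopy groups of spheres follows Toda \cite{To}. We use the splitting
\begin{equation}\label{eq:hopf}
\pi_i(S^m)=\Sigma\pi_{i-1}(S^{m-1})\oplus f\circ\pi_i(S^{2m-1}),
\end{equation}
in which composition with $f$ is injective. We also use two properties of Whitehead products. The first is the formula \cite[Theorem X.8.18]{Wh}
\begin{equation}\label{eq:wh}
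[\alpha\circ\Sigma a,\beta\circ\Sigma b]=\pm[\alpha,\beta]\circ\Sigma(a\wedge b).
\end{equation}
The second is that $[\alpha,\beta]=0$ implies $[\alpha,\beta\circ b]=0$ for every $b$, since $(\alpha,\beta)$ then extends over the product of spheres. In particular, as $[\iota_2,\eta_2]=0$,
\begin{equation}\label{eq:s2}
[\iota_2,\eta_2\circ b]=0\quad\text{for all }b\in\pi_*(S^3).
\end{equation}

\section{Homotopy Types in Every Index}\label{sec:homotopy}

The plan is to recover $p_\tau$ from $\G_\tau$ up to a self-equivalence of $P$, and then to show that such self-equivalences can only change the sign of $\tau$.

Fix $a_0\in S^{2m-1}$. Let $e(\tau)\in\pi_{k-1}(S^{2m-1})$ be the class of $y\mapsto\tau(y)a_0$, and let $\theta_\tau\in\pi_q(S^m)$ be the restriction of $p_\tau$ to a fibre of $p$.

\begin{lem}\label{lem:theta}
We have $\theta_\tau=\pm[\iota_m,f\circ e(\tau)]$.
\end{lem}

\begin{proof}
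Any map of pairs $\phi\colon(D^m,S^{m-1})\to(\Mb,S^{2m-1})$ induces a map $\phi\times1\colon\partial(D^m\times D^{k-1})\to P$. If $\phi$ is a fibre disc of $\gamma$, this is the inclusion of a fibre of $p$. The fibre disc generates $\pi_m(\Mb,S^{2m-1})$, which is isomorphic to $\pi_m(\Mb)$ because $S^{2m-1}$ is $m$-connected. So we may deform $\phi$ through maps of pairs until it sends $S^{m-1}$ to $a_0$ and represents $\pm\iota_m$. Then $p_\tau\circ(\phi\times1)$ is $(z,y)\mapsto\phi(z)$ on $D^m\times S^{k-2}$, and is $(z,y)\mapsto f(\tau(y)a_0)$ on $S^{m-1}\times D^{k-1}$. This is the definition of the Whitehead product.
\end{proof}

\begin{lem}\label{lem:vanish}
If $k\geq4$, then $\theta_\tau\circ g=0$ for all $g\in\pi_{q+m}(S^q)$.
\end{lem}

\begin{proof}
Since $q\geq m+2$, the group $\pi_{q+m}(S^q)$ is the stable $m$-stem. If $m=2$, then $\theta_\tau=0$ by \eqref{eq:s2}. If $m=4$, the stem is zero.

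Let $m=8$. The stable $8$-stem is generated by the suspensions of $\varepsilon_7,\overline\nu_7\in\pi_{15}(S^7)$, which have order $2$ \cite[Theorem 7.1]{To}. So we may take $g=\Sigma^{k-1}g'$, where $g'$ is one of these two classes. By \eqref{eq:wh}, $\theta_\tau\circ g=\pm[\Sigma g',f\circ e(\tau)]$. It is therefore enough to show that
\[
[\Sigma g',f]=\pm[\iota_8,f]\circ\Sigma^{15}g'
\]
is zero, and for this we may localise at $2$. The class $[\iota_8,f]\in\pi_{22}(S^8)$ suspends to zero. By the EHP sequence it comes from $\pi_{24}(S^{17})$, which is generated by $\sigma_{17}$. Hence it is a multiple of $[\iota_8,\iota_8]\circ\sigma_{15}$. Finally, $\sigma_{15}\circ\varepsilon_{22}=\sigma_{15}\circ\overline\nu_{22}=0$ by \cite[Lemma 10.7]{To}.
\end{proof}

\begin{lem}\label{lem:gauge}
Let $k\geq4$ and let $h\colon P\to P$ be a homotopy equivalence with $p\circ h\simeq p$. Then $p_\omega\circ h$ is homotopic to $p_\omega$ or to $p_{-\omega}$.
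\end{lem}

\begin{proof}
As $p$ is a fibration we may assume that $p\circ h=p$. Then $h$ has degree $\pm1$ on the fibres. A reflection $r$ of $D^{k-1}$ induces an involution of $P$ over $S^m$ of degree $-1$ on the fibres. It satisfies $p_\omega\circ r=p_{\omega\circ r}$, and $\omega\circ r$ represents $-\omega$. Replacing $(h,\omega)$ by $(r\circ h,\omega\circ r)$ if necessary, we may assume that $h$ has degree $1$ on the fibres.

Trivialise the bundle over the $m$-cell of $S^m$, so that $P$ is obtained from one fibre by attaching $D^m\times S^q$. After a fibrewise homotopy, $h$ is the identity on that fibre, and is then described by an element of $\pi_m(\Map(S^q,S^q),1)$. Since $\pi_m(S^q)=0$, this element comes from a class
\[
g\in\pi_m(\Map_*(S^q,S^q),1)\cong\pi_{q+m}(S^q).
\]
So we may assume that $h$ agrees with the identity outside the top cell of $P$, and that their difference class on the top cell is the image of $g$ under the inclusion of the fibre. Then $p_\omega\circ h$ and $p_\omega$ agree outside the top cell, with difference class $\theta_\omega\circ g$. This is zero by Lemma~\ref{lem:vanish}.
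\end{proof}

\begin{lem}\label{lem:bm}
Let $k\geq4$ and suppose that $\G_\tau\simeq\G_\omega$. Then there is a homotopy equivalence $h\colon P\to P$ such that $p\circ h\simeq p$ and $p_\omega\circ h\simeq p_\tau$.
\end{lem}

\begin{proof}
Let $i_\tau,i'_\tau\colon S^m\to\G_\tau$ be the two maps into the homotopy pushout of Lemma~\ref{lem:double}, and let $Q_\tau$ be their homotopy pullback. The maps $p$ and $p_\tau$ are $q$-connected. Hence so are $i_\tau$ and $i'_\tau$, and the Blakers--Massey Theorem shows that the canonical map $P\to Q_\tau$ is $(2q-1)$-connected. Since $k\geq4$, we have $\dim P=m+q\leq2q-2$.

The maps $i_\tau$ and $i'_\tau$ are homotopic, because $p$ and $p_\tau$ have the common section $s$, and they generate $\pi_m(\G_\tau)\cong\Z$. So for a homotopy equivalence $\epsilon\colon\G_\tau\to\G_\omega$ there is a self-map $\delta$ of $S^m$, of degree $\pm1$, such that
\[
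\epsilon\circ i_\tau\simeq i_\omega\circ\delta\qquad\text{and}\qquad\epsilon\circ i'_\tau\simeq i'_\omega\circ\delta.
\]
These homotopies induce a homotopy equivalence $Q_\tau\to Q_\omega$ covering $\delta$ under both projections to $S^m$. For dimension reasons the composite $P\to Q_\tau\to Q_\omega$ lifts to a map $h\colon P\to P$, and
\[
p\circ h\simeq\delta\circ p,\qquad p_\omega\circ h\simeq\delta\circ p_\tau.
\]
The map $h$ is an isomorphism on homology in degrees at most $2q-2$, hence in all degrees. As $P$ is simply-connected, $h$ is a homotopy equivalence.

It remains to arrange that $\delta$ has degree $1$. The first relation shows that the sphere bundle $p$ is fibre homotopy equivalent to its pullback along $\delta$. The Thom space of $\gamma$ is $\FP$, so the stable fibre homotopy class of $p$ is $\pm\Sigma^\infty f\in\pi^s_{m-1}$. For $m=4$ and $m=8$ this has order $24$ and $240$ respectively, so $\delta$ cannot have degree $-1$. For $m=2$, complex conjugation on $\CP$ has degree $-1$ on $S^2$ and acts on the deleted disc by an element $\chi\in\SO(4)$. It induces a diffeomorphism $\G_\omega\to\G_{\chi\omega\chi^{-1}}$, and $\chi\omega\chi^{-1}\simeq\omega$ because $\SO(4)$ is connected. We obtain a self-diffeomorphism of $\G_\omega$ acting by $-1$ on $\pi_2$. If necessary, compose $\epsilon$ with it at the outset.
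\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
The condition is sufficient by Lemma~\ref{lem:moves}(i) and (ii). Conversely, suppose that $\G_\tau\simeq\G_\omega$. If $k=2$ or $3$ there is at most one non-trivial twisting, so Theorem~\ref{thm:B} applies. If $k\geq4$, Lemmas~\ref{lem:bm} and~\ref{lem:gauge} give $p_\tau\simeq p_{\pm\omega}$, and Lemma~\ref{lem:ptau} gives $\tau\equiv\pm\omega$ modulo $E_k$.
\end{proof}

\section{Extendability and the Homotopy Groups of Spheres}\label{sec:criterion}

Let $\SO(2m-1)$ be the stabiliser of $a_0$. For twistings with values in this subgroup, extendability can be expressed through the homomorphism $J\colon\pi_{k-1}(\SO(2m-1))\to\pi_{2m+k-2}(S^{2m-1})$.

For $l\geq2$, consider the half-smash $S^l\rtimes S^{k-1}=S^l\wedge S^{k-1}_+$. Let $i$ be the inclusion of $S^l$, let $\pr$ be the projection to $S^l$, and let $\kappa$ be the quotient map to $S^{l+k-1}$. The half-smash is a suspension through its first factor, and the cofibration $(i,\kappa)$ splits. So there is a unique class $j\colon S^{l+k-1}\to S^l\rtimes S^{k-1}$ with $j\circ\kappa=1-i\circ\pr$. It satisfies $\pr\circ j=0$ and $\kappa\circ j=1$, and $i$ and $j$ identify the half-smash with $S^l\vee S^{l+k-1}$.

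A based family $v\colon S^{k-1}\to(\Map_*(S^l,Y),v_0)$ has an adjoint $v^\sharp\colon S^l\rtimes S^{k-1}\to Y$. The assignment $v\mapsto v^\sharp\circ j$ is the usual isomorphism
\begin{equation}\label{eq:translate}
\pi_{k-1}(\Map_*(S^l,Y),v_0)\cong\pi_{l+k-1}(Y)
\end{equation}
given by translation in $\Omega^lY$. Up to a sign, which will not matter, it sends the family of rotations $\tau\in\pi_{k-1}(\SO(2m-1))$ to $J(\tau)$.

\begin{prop}\label{prop:criterion}
For each $m$ and $k\geq2$ there is an integer $c$ with the following property. A twisting $\tau\in\pi_{k-1}(\SO(2m-1))$ is extendable if and only if there is a class $\lambda\in\pi_{m+k-1}(S^m)$ with
\[
f\circ J(\tau)=\lambda\circ\Sigma^{k-1}f+c\,[\iota_m,\lambda].
\]
\end{prop}

\begin{proof}
A family extending $\tau$ fixes $f(a_0)$, so it consists of based maps. By \eqref{eq:restriction}, $\tau$ is therefore extendable if and only if $f\circ\tau$ is homotopic, as a family of based maps, to $u\circ f$ for some $u\in\pi_{k-1}(\Map_*(S^m,S^m),1)$. Under \eqref{eq:translate}, $f\circ\tau$ corresponds to $f\circ J(\tau)$ and $u\circ f$ corresponds to $u^\sharp\circ(f\rtimes1)\circ j$. By Hilton's Theorem,
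\[
(f\rtimes1)\circ j=i\circ a+j\circ b+c\,[i,j]\in\pi_{2m+k-2}(S^m\vee S^{m+k-1})
\]
for some $a$, $b$ and $c\in\Z$, since all further basic products have dimension at least $3m+k-3$. Composing with $\pr$ gives $a=0$, and composing with $\kappa$ gives $b=\Sigma^{k-1}f$. Now $u^\sharp\circ i=\iota_m$, and $\lambda=u^\sharp\circ j$ ranges over $\pi_{m+k-1}(S^m)$. The result follows.
\end{proof}

Poincar\'e duality shows that $c=\pm1$, as in \cite[Proposition 3.6]{CT}, but we will not need this.

\section{Computations for $k\leq 2m-1$}\label{sec:stable}

In this range $\pi_{k-1}(\SO(2m))$ is stable. It is $\Z$ for $k=4,8,12$, it is $\Z/2$ for $k=2,9,10$, and it is zero otherwise. We call the following four cases \emph{exceptional}:
\[
(m,k)=(4,2),\ (8,2),\ (8,4),\ (8,12).
\]

\begin{lem}\label{lem:upper}
Let $2\leq k\leq2m-1$. The image of $\rho_*\colon\pi_{k-1}(K)\to\pi_{k-1}(\SO(2m))$ has index $2$ in the exceptional cases, and is the whole group otherwise.
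\end{lem}

\begin{proof}
For $k=2$, the inclusion $\mathrm{U}(2)\to\SO(4)$ is onto on $\pi_1$, whereas the other two groups $K$ are simply-connected. For $(m,k)=(4,4)$, the subgroup $\mathrm{Sp}(1)$ of $\mathrm{Sp}(2)$ acts on $\mathbb{H}^2$ by multiplication in one coordinate. This gives the stable class of the Hopf bundle, which generates $\pi_3(\SO)$.

Let $m=8$, so that $\rho$ is the spin representation of $\Spin(9)$. An element of $\pi_{4l-1}(\Spin(9))$ determines a vector bundle $V$ of rank $9$ and a spinor bundle $\Delta$ of rank $16$ over $S^{4l}$. Let $x_1,\dots,x_4$ be the formal roots and put $t_l=\sum_ix_i^{2l}$. The universal Chern characters of the complexifications are
\begin{align*}
\mathrm{ch}(V)&=1+\sum_i2\cosh x_i=9+t_1+\frac{t_2}{12}+\frac{t_3}{360}+\cdots,\\
\mathrm{ch}(\Delta)&=16\prod_i\cosh\frac{x_i}{2}=16\exp\Big(\frac{t_1}{8}-\frac{t_2}{192}+\frac{t_3}{2880}-\cdots\Big).
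\end{align*}
Products of the $t_l$ vanish on a sphere, and the Chern character of the complexification is injective on $\widetilde{KO}(S^{4l})\cong\Z$. Comparing coefficients gives
\begin{equation}\label{eq:ratio}
[\Delta]=2[V]\ \text{ on }S^4,\qquad[\Delta]=-[V]\ \text{ on }S^8,\qquad[\Delta]=2[V]\ \text{ on }S^{12}.
\end{equation}

We claim that $[V]$ can be any stable class, that is, $\pi_{4l-1}(\SO(9))\to\pi_{4l-1}(\SO)$ is onto for $l=1,2,3$. For $l=1,2$ these groups are stable. For $l=3$ consider the exact sequence
\[
\pi_{11}(\SO(9))\to\pi_{11}(\SO)\to\pi_{11}(\SO/\SO(9))\xrightarrow{\ \partial\ }\pi_{10}(\SO(9))\to\pi_{10}(\SO)=0.
\]
Here $\pi_{10}(\SO(9))\cong\Z/8$ \cite{Ke,Mi}. The groups $\pi_{11}(S^9)$, $\pi_{11}(S^{10})$ and $\pi_{11}(\SO/\SO(11))$ all have order $2$, so $\pi_{11}(\SO/\SO(9))$ has order at most $8$. The surjection $\partial$ is therefore injective, which proves the claim.

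By \eqref{eq:ratio}, the image of $\rho_*$ has index $2$ for $k=4,12$ and index $1$ for $k=8$. The generators of $\pi_8(\SO)$ and $\pi_9(\SO)$ are the composites of a generator of $\pi_7(\SO)$ with $\eta$ and $\eta^2$ \cite{Ke}. So $\rho_*$ is also onto for $k=9,10$.
\end{proof}

\begin{lem}\label{lem:lower}
In the exceptional cases, a generator $\tau$ of $\pi_{k-1}(\SO(2m))$ is not extendable.
\end{lem}

\begin{proof}
We may take $\tau$ in the stable group $\pi_{k-1}(\SO(2m-1))$. The group $\pi_{2m+k-2}(S^{2m-1})$ is also stable. It is $\Z/2$, $\Z/24$ or $\Z/504$ for $k=2,4,12$ respectively, and is generated by $J(\tau)$ \cite{Ad}.

Suppose that $\tau$ is extendable and take $\lambda$ as in Proposition~\ref{prop:criterion}. In the four cases, $\pi_{m+k-1}(S^{2m-1})$ is $\pi_5(S^7)$, $\pi_9(S^{15})$, $\pi_{11}(S^{15})$ or $\pi_{19}(S^{15})$, and each of these is zero. By \eqref{eq:hopf}, $\lambda=\Sigma\lambda'$ for some $\lambda'$. Hence $\lambda\circ\Sigma^{k-1}f$ is a suspension. The class $[\iota_m,\iota_m]$ has Hopf invariant $\pm2$, so it is $\pm2f$ plus a suspension. By \eqref{eq:wh}, $[\iota_m,\lambda]$ is then $\pm f\circ(2\Sigma^m\lambda')$ plus a suspension. Projecting the equation of Proposition~\ref{prop:criterion} to the second summand of \eqref{eq:hopf} gives
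\[
J(\tau)=\pm2c\,\Sigma^m\lambda'.
\]
This is impossible, since $J(\tau)$ generates a cyclic group of even order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:moves}(iii) shows that (iii) implies (ii), and clearly (ii) implies (i). The same lemma gives $\rho_*\pi_{k-1}(K)\subseteq E_k$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower} these two subgroups are equal, of index $2$ in the exceptional cases and of index $1$ otherwise. In particular $\omega\equiv-\omega$ modulo $E_k$. So Theorem~\ref{thm:C}(i) shows that (i) implies (iii), and the count follows.
\end{proof}

\begin{rem}\label{rem:discrepancy}
Lemmas~\ref{lem:moves}(iii) and~\ref{lem:upper} alone show that $\OP$ has at most two gyrations of index $12$. The larger counts in \cite[Proposition 8.16]{CT} involve an additional $3$-primary obstruction. That obstruction is derived from the relation $[\iota_8,\iota_8]=2\sigma_8-\Sigma\sigma'$, where $\sigma_8$ is the Hopf map and $\sigma'$ is treated as a class of order $8$. In this form the relation holds only $2$-locally. Integrally $[\iota_8,\iota_8]=\pm2f+\Sigma w$, and $\Sigma^2w=\mp2\Sigma f$ has order $120$. So $w$ has a non-zero $3$-primary component, whose contribution is missing from the computation of $[\iota_8,\lambda]$ in \cite[Lemma 8.13]{CT}.
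\end{rem}

\section{Homeomorphism Types}\label{sec:homeo}

We use the following facts from simply-connected surgery; see \cite{KiS,MM}. Let $N$ be a compact simply-connected manifold of dimension at least $6$. A homotopy equivalence to $N$ that is a homeomorphism on the boundary has a normal invariant in $[N/\partial N,\mathrm{G}/\mathrm{Top}]$, whose surgery obstruction is zero. The equivalence is homotopic relative to the boundary to a homeomorphism if and only if this normal invariant is trivial. For $d\geq5$ the surgery obstruction identifies $\pi_d(\mathrm{G}/\mathrm{Top})$ with $\Z,0,\Z/2,0$ for $d\equiv0,1,2,3\pmod4$. For $d\equiv2\pmod 4$, the map $\pi_d(\mathrm{G}/\mathrm{O})\to\pi_d(\mathrm{G}/\mathrm{Top})$ is zero unless there is a closed framed $d$-manifold of Kervaire invariant one. By \cite{Br,HHR}, such a manifold can exist only for $d\in\{2,6,14,30,62,126\}$.

We also note that $\G_\tau$ bounds the manifold
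\begin{equation}\label{eq:W}
W_\tau=(M\times D^k)\cup(\text{$k$-handle})\simeq M\vee S^k,
\end{equation}
where the handle is attached along $\{\ast\}\times S^{k-1}$ with framing $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
By Theorem~\ref{thm:A} we may assume that $k\geq2m$. Put $d=m+k-1$, so that $d>2m$. Suppose that $\G_\tau\simeq\G_\omega$. By part (i) and Lemma~\ref{lem:moves}(i), we may assume that $\alpha=\tau\omega^{-1}$ is extendable, by a smooth or continuous family $u$. Then $U(z,y)=(u_y(z),y)$ is a homotopy equivalence of $N=\Mb\times D^{k-1}$ that restricts to the diffeomorphism $h_\alpha$ on the boundary. It gives a homotopy equivalence
\[
U\cup1\colon\G_\omega=N\cup_{h_\omega}N\longrightarrow N\cup_{h_\tau}N=\G_\tau.
\]
It is enough to show that the topological normal invariant of $U$ is trivial.

The space $N/\partial N$ is the Thom space of $\gamma\oplus\R^{k-1}$, so it has the form $S^d\cup e^{d+m}$. Let $x\in\pi_d(\mathrm{G}/\mathrm{O})$ be the restriction of the smooth normal invariant of $U$ to $S^d$. Suppose that $x$ maps to zero in $\pi_d(\mathrm{G}/\mathrm{Top})$. Then the topological normal invariant comes from an element of $\pi_{d+m}(\mathrm{G}/\mathrm{Top})$ on the top cell. This element is detected by its surgery obstruction, and so is zero. It remains to show that $x$ does map to zero.

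If $d$ is odd, the target group is zero. If $d\equiv2\pmod4$, the map is zero by the hypothesis on $d$. Let $d=4l$. The maps from $\mathrm{G}/\mathrm{O}$ to $\mathrm{G}/\mathrm{Top}$ and to $\mathrm{BO}$ are rational equivalences. So it suffices to show that $p_l(\zeta)=0$, where $\zeta$ is the stable vector bundle over $N/\partial N$ underlying the normal invariant. The collapse map $\G_\tau\to N/\partial N$ is an isomorphism on $H^d$, since the collapsed copy of $N$ is homotopy equivalent to $S^m$. It pulls $\zeta$ back, up to sign, to the difference of the stable tangent bundles of $\G_\tau$ and $\G_\omega$, compared by means of $U\cup1$. As $N/\partial N$ is $(d-1)$-connected, it pulls $p_l(\zeta)$ back to $\pm(p_l(\G_\tau)-p_l(\G_\omega))$. These two Pontryagin classes are restricted from $W_\tau$ and $W_\omega$. They vanish because $H^d(M\vee S^k)=0$.
\end{proof}

\section{Computations for $k\geq2m$}\label{sec:unstable}

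For $\CP$, the classification in every index can be written in terms of the homotopy groups of $S^3$. Let $\varpi\colon S^3\to\SO(3)$ be the double cover. In this section $\nu'$ denotes the class $J(\varpi)\in\pi_6(S^3)\cong\Z/12$. It is a generator, because $\varpi$ stabilises to twice a generator of $\pi_3(\SO)$, so that $\Sigma^\infty\nu'$ has order $12$.

\begin{thm}\label{thm:cp2}
For $k\geq3$, the group $\pi_{k-1}(\SO(4))/E_k(\CP)$ is isomorphic to the image $A_k$ of the homomorphism
\[
\pi_{k-1}(S^3)\longrightarrow\frac{\pi_{k+2}(S^3)}{\pi_{k+1}(S^3)\circ\eta_{k+1}},\qquad\beta\longmapsto\nu'\circ\Sigma^3\beta.
\]
Hence the homotopy types of gyrations of $\CP$ of index $k$ are in bijection with $A_k/\{\pm1\}$.
\end{thm}

\begin{proof}
The group $\mathrm{SU}(2)$ acts freely and transitively on $S^3$, so
\[
\pi_{k-1}(\SO(4))=\pi_{k-1}(\mathrm{SU}(2))\oplus\pi_{k-1}(\SO(3)).
\]
The first summand is extendable by Lemma~\ref{lem:moves}(iii). The second consists of the classes $\varpi\circ\beta$, and $J(\varpi\circ\beta)=\pm\nu'\circ\Sigma^3\beta$. Every $\lambda\in\pi_{k+1}(S^2)$ has the form $\eta_2\circ\lambda'$, and $[\iota_2,\lambda]=0$ by \eqref{eq:s2}. Composition with $\eta_2$ is injective. So Proposition~\ref{prop:criterion} says that $\varpi\circ\beta$ is extendable if and only if $\nu'\circ\Sigma^3\beta=\lambda'\circ\eta_{k+1}$ for some $\lambda'\in\pi_{k+1}(S^3)$. The last statement follows from Theorem~\ref{thm:C}(i).
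\end{proof}

\begin{cor}\label{cor:cp2}
The gyrations of $\CP$ have four homotopy types for $k=4$, two for $k=7,11$, and one for $k=5,6,8,9,10$.
\end{cor}

\begin{proof}
We use the groups and generators in \cite[Chapters V, VII and XIII]{To}. Since $\eta_3^3=6\nu'$, we have $A_4\cong\Z/6$. For $k=5,6,8,9$, the group $\pi_{k-1}(S^3)$ is generated by a class of the form $\beta'\circ\eta$, so $A_k=0$. Also $A_{10}=0$, because $\pi_9(S^3)\cong\Z/3$ while $\pi_{12}(S^3)$ is a $2$-group.

The group $A_7$ is a subquotient of $\pi_9(S^3)\cong\Z/3$. The group $A_{11}$ is a quotient of $\pi_{10}(S^3)\cong\Z/15$ and is annihilated by $12$. So both have order at most $3$. The classes $\alpha_1(3)\circ\alpha_1(6)$ and $\alpha_1(3)\circ\alpha_2(6)$ have order $3$, whereas composites with $\eta$ have order at most $2$. Taking $\beta=\alpha_1(3)$ and $\beta=\alpha_2(3)$ shows that $A_7\cong A_{11}\cong\Z/3$.
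\end{proof}

The smooth classification is finer as soon as $k=4$. By Lemma~\ref{lem:moves}(iii), it suffices to consider the twistings $a\varpi$ with $a\in\Z$.

\begin{prop}\label{prop:ks}
The manifolds $\G^4_{a\varpi}(\CP)$ and $\G^4_{b\varpi}(\CP)$ are diffeomorphic if and only if $a\equiv\pm b\pmod{168}$. There are thus $85$ diffeomorphism types.
\end{prop}

\begin{proof}
These are simply-connected non-spin $7$-manifolds with $H^2\cong\Z$ and $H^3=H^4=0$. Kreck and Stolz \cite[Theorem 3.1]{KrS} classify such manifolds up to oriented diffeomorphism by three invariants in $\mathbb{Q}/\Z$. Given a coboundary $W$ and a class $z\in H^2(W)$ that extends a generator and reduces to $w_2(W)$, these are
\begin{gather*}
s_1=-\frac{\mathrm{sign}(W)}{224}+\frac{p_1^2}{896}-\frac{z^2p_1}{192}+\frac{z^4}{384},\\
s_2=-\frac{z^2p_1}{24}+\frac{5z^4}{24},\qquad s_3=-\frac{z^2p_1}{8}+\frac{13z^4}{8}.
\end{gather*}
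Take $W=W_{a\varpi}$ as in \eqref{eq:W}, with $z$ a generator of $H^2(W)$. The group $H_4(W)$ has a basis given by $\CP$, with trivial normal bundle, and by $S^4$, whose normal bundle has Euler class zero and $p_1=\pm4a$. They meet transversely in one point, so the intersection form is hyperbolic. On this basis $z^2$ takes the values $(1,0)$ and $p_1$ takes the values $(3,\pm4a)$. For a suitable orientation we get $\mathrm{sign}(W)=0$, $z^4=0$, $z^2p_1=4a$ and $p_1^2=24a$. Therefore
\[
(s_1,s_2,s_3)=\Big(\frac{a}{168},-\frac a6,-\frac a2\Big).
\]
Reversing the orientation changes all three signs, and the result follows.
\end{proof}

We end with the first index beyond Theorem~\ref{thm:A} for the other two planes.

\begin{exa}[$\HP$ and $\OP$ are not $\G^{2m}$-stable]
Let $\tau$ be the clutching map of the tangent bundle of $S^{2m}$. Then $e(\tau)=\pm2\iota_{2m-1}$, so $\theta_\tau=\pm2[\iota_m,f]$ by Lemma~\ref{lem:theta}. Work $2$-locally. By Toda's relations, recalled in \cite[Sections 6 and 7]{CT}, the class $[\iota_4,\nu_4]=\pm2\nu_4^2$ has order $4$, and the class $[\iota_8,\sigma_8]=\pm(2\sigma_8^2-\Sigma\sigma'\circ\sigma_{15})$ has order $8$. The same relations show that $[\iota_4,\Sigma\nu']$ and $[\iota_8,\Sigma\sigma']$ are even multiples of these classes. Hence $[\iota_m,f]$ has order at least $4$, and $\theta_\tau\neq0$. As $p$ is constant on its fibres, $p_\tau\not\simeq p$. By Lemma~\ref{lem:ptau} and Theorem~\ref{thm:B}, $\G^{2m}_\tau(\FP)\not\simeq\G^{2m}_0(\FP)$, although the twisting $\tau$ is stably trivial.
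\end{exa}

\end{document}
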